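\documentclass[oneside,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\ccat}{\mathcal{C}}
\newcommand{\dcat}{\mathcal{D}}
\newcommand{\ecat}{\mathcal{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\EE}{\mathbf{E}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Goerss-Hopkins theory by iterated pullback}
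\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the abstract Goerss-Hopkins theorem of Pstr\k{a}gowski
and VanKoughnett. A periodic algebra with prescribed homotopy is built by
repeatedly pulling back the reduction map $X \to X/\tau$ along a section of
$X/\tau \to \pi_0 X$. The obstructions to realization are the obstructions to
finding these sections.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The obstruction theory of Goerss and Hopkins uses Andr\'e-Quillen cohomology to
decide whether an algebra in $E_*E$-comodules is the homology of a commutative
ring spectrum \cite{GH04, GH05}. It is best known as the source of the
$\EE_\infty$-structure on Morava $E$-theory.

Pstr\k{a}gowski and VanKoughnett showed that the theory rests on a statement
about prestable $\infty$-categories with a periodicity operator \cite{PV}. This
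note contains a direct proof of that statement. It consists of one pullback
square, applied repeatedly, and relies on none of the intermediate results of
\cite{PV}.

\subsection{Existence of realizations}

Let $\ccat$ be a complete Grothendieck prestable $\infty$-category with a
symmetric monoidal structure and a grading. Let $A$ be a commutative shift
algebra in $\ccat$, so that $\pi_* A \simeq A_0[\tau]$, where $A_0 := \pi_0 A$.
An $A$-module $M$ is periodic if $\pi_* M \simeq (\pi_0 M)[\tau]$. These notions
are recalled in \S\ref{sec:reduction}. The following is \cite[Theorem 1.1]{PV}.

\begin{thm}[\ref{thm:main}, \ref{prop:derived}]
\label{thm:intro}
Assume that flat modules generate $\Mod_A(\ccat)$ under colimits. To every
commutative $A_0$-algebra $S$ in $\ccat^\heartsuit$ one can attach inductively
defined classes
\[
\theta_n \in \Ext^{n+2,n}_{\Mod_S(\ccat^\heartsuit)}
(\LL^{\EE_\infty}_{S/A_0}, S), \qquad n \geq 1,
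\]
such that $S$ is isomorphic, as an $A_0$-algebra, to $\pi_0$ of a periodic
commutative $A$-algebra if and only if they all vanish.
\end{thm}

As usual, $\theta_n$ depends on chosen nullhomotopies of the earlier classes,
and the condition is that some sequence of choices makes all of them zero.

The argument runs as follows. Write $X/\tau := A_0 \otimes_A X$. An algebra is
periodic exactly when this reduction is discrete, so we are looking for an $R$
with $R/\tau \simeq S$. The first guess $X_0 = S$ misses by an error term: the
map $X_0/\tau \to S$ has fibre $\Sigma^2 S[-1]$. Suppose that we have found
$X_{n-1}$ with error $\Sigma^{n+1} S[-n]$. The class $\theta_n$ is the
obstruction to a section of $X_{n-1}/\tau \to S$. Given a section, we set
\[
X_n := X_{n-1} \times_{X_{n-1}/\tau} S.
\]
By the octahedral axiom, this replaces the error $F$ by $\Sigma F[-1]$, so that
no error is left in the limit. Conversely, a realization $R$ maps to $X_0$. Any
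map $R \to X_{n-1}$ over $S$ reduces modulo $\tau$ to a section, and then lifts
to the pullback along that section.

\subsection{Mapping spaces}

The algebras $X_n$ are potential $n$-stages in the classical sense, and every
potential stage is a pullback of the above form. Mapping into the pullback gives
the other general result of Pstr\k{a}gowski and VanKoughnett
\cite[Theorem 1.4]{PV}.

\begin{thm}[\ref{thm:maps}, \ref{prop:derived}]
Keep the assumptions of Theorem~\ref{thm:intro}. Let $Y'$ and $Y$ be potential
$n$-stages with $\pi_0 Y' = T$ and $\pi_0 Y = S$. A map
$\phi \colon Y'_{\leq n-1} \to Y_{\leq n-1}$ lifts to a map $Y' \to Y$ if and
only if a class
\[
\theta_\phi \in \Ext^{n+1,n}_{\Mod_T(\ccat^\heartsuit)}
(\LL^{\EE_\infty}_{T/A_0}, S)
\]
is zero. In that case, the $j$-th homotopy group of the space of lifts is
$\Ext^{n-j,n}_{\Mod_T(\ccat^\heartsuit)}(\LL^{\EE_\infty}_{T/A_0}, S)$.
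\end{thm}

The versions for $\EE_k$-algebras are explained in Remark~\ref{rem:variants}.
The applications to ring spectra also require facts about synthetic spectra,
which we do not revisit.

\subsection{Related work}

The earlier proofs of results of this kind fall into two families.

The proof in \cite{PV}, following Hopkins and Lurie \cite{HL}, decomposes the
$\infty$-category of $A$-modules. It shows that modules over the truncations
$A_{\leq n}$ satisfy a patching theorem, rewrites the patching data as sections
of an auxiliary functor $\Theta$, makes this description symmetric monoidal, and
concludes by base change for the cotangent complex. Barkan \cite{Bar} and
Balderrama and Pstr\k{a}gowski \cite{BP} also work with square-zero extensions
of $\infty$-categories. This method gives additional information, but none of
these steps is needed for the theorems above.

The older method is due to Blanc, Dwyer and Goerss \cite{BDG}, and is used in
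\cite{GH04, GH05, MG, Pst, Bal}. It begins with a Postnikov theory for the
objects under construction. One builds Eilenberg-MacLane objects, classifies the
extensions of a stage by maps into them, translates these maps to the algebraic
side, and then determines which extensions are again stages.

Our argument descends from the second family. The notion of a stage, and the
description of the obstruction as the $k$-invariant of an algebraic object
attached to it, come from \cite{BDG}. The closest precursor is
Pstr\k{a}gowski's criterion for an extension to be a stage \cite{Pst}, whose
proof factors the classifying map through the analogue of $X \to X/\tau$.
Sections of the algebraic object appear in the work of Blanc, Johnson and Turner
\cite{BJT}, and Patchkoria and Pstr\k{a}gowski treat the linear theory using the
cofibre of $\tau$ \cite{PP}.

The simplification made here is to take the pullback along a section as the
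definition of the next stage. The fibre computation of
Lemma~\ref{lem:pullback} then carries the induction, and the converse is the
universal property of the pullback. No Eilenberg-MacLane objects, $k$-invariants
or cotangent complexes over $A$ occur. The only cohomological input is a
familiar fact about $A_0$-algebras with two homotopy objects, which we prove in
\S\ref{sec:sections}.

\subsection{Notation and conventions}

We regard $\ccat$ as the connective part of its stabilization $\Sp(\ccat)$, and
we form fibres in the latter. The tensor product preserves colimits in each
variable, so it extends to $\Sp(\ccat)$. Outside of Remark~\ref{rem:variants},
an \emph{algebra} is an $\EE_\infty$-algebra in $\ccat$. We write $\map_B$ for
the space of maps of $B$-algebras and $\map_{\Mod_B}$ for the space of maps of
$B$-modules.

The following facts from \cite{HA} are used without comment. Limits and
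truncations of algebras are computed on underlying objects, pushouts are
relative tensor products, and connectivities add under tensor products. A map
into a discrete algebra is determined by its effect on $\pi_0$. A $B$-module
concentrated in a single degree is determined by the corresponding
$\pi_0 B$-module.

By the octahedral axiom, composable maps $u$ and $v$ give a cofibre sequence
\begin{equation}
\label{eq:oct}
\fib(u) \to \fib(vu) \to \fib(v).
\end{equation}
In particular, $\fib(v) \simeq \Sigma \fib(u)$ if $vu$ is an equivalence.

\section{Reduction modulo \texorpdfstring{$\tau$}{tau}}
\label{sec:reduction}

This section fixes the setting and contains the computation on which the proof
is based.

\begin{defin}
\label{def:complete}
The Grothendieck prestable $\infty$-category $\ccat$ is \emph{complete} if
$\ccat \to \varprojlim \tau_{\leq n} \ccat$ is an equivalence.
\end{defin}

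If $\ccat$ is complete, then homotopy objects detect equivalences; that is,
$\ccat$ is \emph{separated}. Moreover, every tower in which $X_n \to X_{n-1}$ is
the $(n-1)$-truncation for all $n$ is the Postnikov tower of its limit.

\begin{rem}
This is convergence of Postnikov towers in the sense of \cite[5.5.6.23]{HTT}.
The wording of \cite[Definition 2.5]{PV} mentions only that each object is the
limit of its own Postnikov tower, which in general is weaker
\cite[Example 2.18]{CM}. The proof given there uses
Definition~\ref{def:complete}, see \cite[Proposition 3.2]{PV}, and we read the
hypothesis in the same way.
\end{rem}

A \emph{grading} is an autoequivalence $M \mapsto M[1]$ with natural
equivalences $M[1] \otimes N \simeq (M \otimes N)[1]$. It is therefore given by
tensoring with an invertible object, so it acts on modules over any algebra. It
also commutes with homotopy objects. From now on, $\ccat$ is graded and
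separated.

\begin{defin}
A \emph{shift algebra} is an algebra $A$ with a map of $A$-modules
$\tau \colon \Sigma A[-1] \to A$ which is an isomorphism on $\pi_i$ for all
$i \geq 1$; in other words, $\pi_* A \simeq (\pi_0 A)[\tau]$.
\end{defin}

Fix a shift algebra $A$. The cofibre of $\tau$ is the algebra $A_0 := \pi_0 A$.
Thus, for any $A$-module $M$ there is a natural cofibre sequence
\begin{equation}
\label{eq:tau}
\Sigma M[-1] \xrightarrow{\ \tau\ } M \xrightarrow{\ \eta\ }
M/\tau := A_0 \otimes_A M,
\end{equation}
and $\eta$ is an isomorphism on $\pi_0$. For an $A$-algebra $X$, this is a
sequence of $X$-modules, and $\eta$ is the unit of the adjunction between
$A$-algebras and $A_0$-algebras.

\begin{defin}
An $A$-module $M$ is \emph{periodic} if $\tau$ is an isomorphism on $\pi_i$ for
all $i \geq 1$. By \eqref{eq:tau}, this holds if and only if $M/\tau$ is
discrete. A periodic module is \emph{flat} if $\pi_0 M$ is flat over $A_0$; that
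is, if $- \otimes_{A_0} \pi_0 M$ preserves discrete modules.
\end{defin}

\begin{lemma}
\label{lem:pullback}
Let $X$ be an $A$-algebra and $s \colon S \to X/\tau$ a map of $A_0$-algebras.
Form the pullback of $A$-algebras
\[
\xymatrix{
Y \ar[r]^-{f} \ar[d]_{q} & X \ar[d]^{\eta} \\
S \ar[r]^-{s} & X/\tau
}
\]
and let $p \colon Y/\tau \to S$ be adjoint to $q$. Then, as $Y$-modules,
\[
\fib(f) \simeq \fib(s) \qquad \text{and} \qquad
\fib(p) \simeq \Sigma^2 \fib(s)[-1].
\]
\end{lemma}

\begin{proof}
The fibre of $\eta$ is connective, so the square is also a pullback in
$\Sp(\ccat)$. This gives the first equivalence.

The homotopy $sq \simeq \eta f$ is adjoint to a homotopy $sp \simeq f/\tau$.
Hence the naturality square of $\eta$ at $f$ factors as
\[
\xymatrix{
Y \ar@{=}[r] \ar[d]_{\eta} & Y \ar[r]^-{f} \ar[d]^{q} & X \ar[d]^{\eta} \\
Y/\tau \ar[r]^-{p} & S \ar[r]^-{s} & X/\tau.
}
\]
On vertical fibres we obtain maps of $Y$-modules
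$\Sigma Y[-1] \to \fib(q) \to \Sigma X[-1]$ with composite $\Sigma f[-1]$. The
second is an equivalence, since the right square is a pullback. The cofibre of
the first is $\fib(p)$, by \eqref{eq:oct}. Therefore
\[
\fib(p) \simeq \Sigma \cofib(f)[-1] \simeq \Sigma^2 \fib(s)[-1]. \qedhere
\]
\end{proof}

\begin{rem}
For a ring $X$ and a subring $S \subseteq X/\tau$, the pullback is the preimage
of $S$ in $X$. The construction is thus an analogue of the elementary
modifications that Langton iterates to improve the special fibre of a family of
sheaves \cite{Lan}.
\end{rem}

\section{Sections and Andr\'e-Quillen cohomology}
\label{sec:sections}

Here we describe the obstruction to splitting an algebra with two homotopy
objects. The results of this section are known; see \cite{Bas, DS} and
\cite[\S 7.4.1]{HA} for Lemma~\ref{lem:section}, and \cite[Remark 5.6]{PV} for
Proposition~\ref{prop:derived}. The proofs are short, so we include them.

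Let $S$ be a discrete $A_0$-algebra. For an $S$-module $N$, we write
$S \oplus N$ for the trivial square-zero extension. The $\EE_\infty$-cotangent
complex of an $A_0$-algebra $T$ is a $T$-module $\LL_{T/A_0}$ with the following
universal property \cite[\S 7.3]{HA}. For any $g \colon T \to S$,
\begin{equation}
\label{eq:cotangent}
\{\text{lifts of $g$ to an $A_0$-algebra map } T \to S \oplus N\}
\ \simeq\ \map_{\Mod_T}(\LL_{T/A_0}, N),
\end{equation}
and the lift through the zero section corresponds to the zero map. For
$S$-modules $L$ and $N$ we put
\[
\Ext^{s,t}_S(L, N) := \pi_0 \map_{\Mod_S(\Sp(\ccat))}(L, \Sigma^s N[-t]).
\]

\begin{lemma}
\label{lem:split}
Let $M$ be a discrete $S$-module and $m \geq 1$. An $S$-algebra $D$ whose
underlying module is the sum of the unit $S$ and $\Sigma^m M$ is equivalent, as
an $S$-algebra, to the trivial square-zero extension $S \oplus \Sigma^m M$.
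\end{lemma}

\begin{proof}
The inclusion of $\Sigma^m M$ extends to a map $\Sym_S(\Sigma^m M) \to D$ from
the free $S$-algebra. The summand $\Sym^j_S(\Sigma^m M)$ is $jm$-connective, and
$jm > m$ for $j \geq 2$. Hence this map identifies $D$ with
$\Sym_S(\Sigma^m M)_{\leq m}$. The same reasoning applies to the trivial
square-zero extension.
\end{proof}

\begin{lemma}
\label{lem:section}
Let $p \colon B \to S$ be a map of $A_0$-algebras with fibre $\Sigma^m M$, where
$M$ is a discrete $S$-module and $m \geq 1$. Then there is a map
$\LL_{S/A_0} \to \Sigma^{m+1} M$ whose space of nullhomotopies is equivalent to
the space of $A_0$-algebra sections of $p$.
\end{lemma}

\begin{proof}
Let $D := (S \otimes_B S)_{\leq m+1}$. The two factors give a square of
$A_0$-algebras over $S$
\begin{equation}
\label{eq:sqzero}
\vcenter{\xymatrix{
B \ar[r]^{p} \ar[d]_{p} & S \ar[d]^{d} \\
S \ar[r]^{d_0} & D.
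}}
\end{equation}
Put $Q := \cofib(p) \simeq \Sigma^{m+1} M$. The inclusion of the first factor
into $S \otimes_B S$ is split by multiplication and has cofibre $S \otimes_B Q$.
Therefore, as an $S$-module through $d_0$,
\[
D \simeq S \oplus (S \otimes_B Q)_{\leq m+1}.
\]
The map $Q \to S \otimes_B Q$ has the $(2m+2)$-connective cofibre
$Q \otimes_B Q$, so it induces an equivalence
$Q \simeq (S \otimes_B Q)_{\leq m+1}$. This equivalence is the map between the
horizontal cofibres in \eqref{eq:sqzero}, so the square is a pullback. By
Lemma~\ref{lem:split}, we also have $D \simeq S \oplus \Sigma^{m+1} M$ as
algebras, with $d_0$ the zero section.

A section of $p$ is thus the same as a homotopy over $S$ from $d$ to $d_0$. The
required map is the one which corresponds to $d$ under \eqref{eq:cotangent}.
\end{proof}

The generation hypothesis of Theorem~\ref{thm:intro} is needed only to identify
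$\Ext_S$ with the $\Ext$-groups of an abelian category. For this we use Lurie's
characterization of derived $\infty$-categories \cite[C.5.4.11]{SAG}: if $\ecat$
is separated Grothendieck prestable and each of its objects receives a
$\pi_0$-epimorphism from a discrete object, then the inclusion of the heart
extends to an equivalence $\dcat(\ecat^\heartsuit)_{\geq 0} \simeq \ecat$.

\begin{prop}
\label{prop:derived}
Suppose that $\Mod_A(\ccat)$ is generated under colimits by flat modules, or
that it is generated by periodic modules and $S = A_0$. Then
$\Mod_S(\ccat) \simeq \dcat(\Mod_S(\ccat^\heartsuit))_{\geq 0}$, and so
$\Ext^{s,t}_S \simeq \Ext^{s,t}_{\Mod_S(\ccat^\heartsuit)}$.
\end{prop}

\begin{proof}
As $P$ runs over the given generators, the modules
$S \otimes_A P \simeq S \otimes_{A_0} \pi_0 P$ are discrete and generate
$\Mod_S(\ccat)$ under colimits. The $S$-modules which receive a
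$\pi_0$-epimorphism from a discrete one are closed under colimits, because a
colimit receives a $\pi_0$-epimorphism from the sum of its terms, and sums of
discrete objects are discrete. Hence all $S$-modules have this property. Since
$\Mod_S(\ccat)$ is separated Grothendieck prestable, Lurie's characterization
applies.
\end{proof}

\section{Obstructions to realization}
\label{sec:realization}

We now prove the main theorem. It is convenient to give a name to the inductive
hypothesis.

\begin{defin}
An \emph{$n$-stage} is an $n$-truncated $A$-algebra $X$ such that the fibre of
the $0$-truncation $p_X \colon X/\tau \to \pi_0 X$ is equivalent to
$\Sigma^{n+2} (\pi_0 X)[-n-1]$ as an $X$-module.
\end{defin}

\begin{example}
\label{ex:zero}
A discrete $A_0$-algebra $S$ is a $0$-stage. Indeed, $p_S \eta$ is the identity,
so $\fib(p_S) \simeq \Sigma \fib(\eta) \simeq \Sigma^2 S[-1]$.
\end{example}

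Let $n \geq 1$, and let $X$ be an $(n-1)$-stage with $\pi_0 X = S$. Applied to
$p_X$, with $m = n+1$ and $M = S[-n]$, Lemma~\ref{lem:section} gives a class
\[
\theta(X) \in \Ext^{n+2,n}_S(\LL_{S/A_0}, S)
\]
whose nullhomotopies correspond to the sections of $p_X$. Given a section $s$,
we write
\[
X_s := X \times_{X/\tau} S.
\]

\begin{prop}
\label{prop:step}
The algebra $X_s$ is an $n$-stage, and $X_s \to X$ is its $(n-1)$-truncation.
\end{prop}

\begin{proof}
Since $p_X s$ is the identity, we have
$\fib(s) \simeq \Sigma^{-1} \fib(p_X) \simeq \Sigma^n S[-n]$. By
Lemma~\ref{lem:pullback}, this is also the fibre of $X_s \to X$. Hence $X_s$ is
$n$-truncated, with $(n-1)$-truncation $X$. By the same lemma, the fibre of
$X_s/\tau \to S$ is $\Sigma^{n+2} S[-n-1]$.
\end{proof}

\begin{thm}
\label{thm:main}
Suppose that $\ccat$ is complete, and let $S$ be a discrete $A_0$-algebra. Set
$X_0 := S$. Given $X_{n-1}$, set
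\[
\theta_n := \theta(X_{n-1}) \in \Ext^{n+2,n}_S(\LL_{S/A_0}, S).
\]
If $\theta_n = 0$, choose a section $s_n$ of $X_{n-1}/\tau \to S$ and set
$X_n := (X_{n-1})_{s_n}$. The choices can be made so that every $\theta_n$
vanishes if and only if there is a periodic $A$-algebra $R$ with
$\pi_0 R \simeq S$ as $A_0$-algebras.
\end{thm}

\begin{proof}
The procedure is well defined by Example~\ref{ex:zero} and
Proposition~\ref{prop:step}.

Suppose that it never stops, and let $R := \varprojlim X_n$. By
Proposition~\ref{prop:step} and completeness, $R_{\leq n} \simeq X_n$; in
particular, $\pi_0 R \simeq S$. The fibre of $R \to X_n$ is $(n+1)$-connective,
and so is the fibre of $R/\tau \to X_n/\tau$. It follows that
$\pi_i(R/\tau) \simeq \pi_i(X_n/\tau) = 0$ for $1 \leq i \leq n$. As $n$ is
arbitrary, $R$ is periodic.

Conversely, let $R$ be periodic with $\pi_0 R = S$, so that $R/\tau \simeq S$.
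We choose the sections together with maps $f_n \colon R \to X_n$ inducing the
identity on $\pi_0$. Let $f_0$ be the truncation. Given $f_{n-1}$, its reduction
\[
s_n := f_{n-1}/\tau \colon S \simeq R/\tau \to X_{n-1}/\tau
\]
is a section, so $\theta_n = 0$. The naturality square of $\eta$ at $f_{n-1}$
then defines a lift $f_n \colon R \to X_{n-1} \times_{X_{n-1}/\tau} S = X_n$.
\end{proof}

Together with Proposition~\ref{prop:derived}, this proves
Theorem~\ref{thm:intro}.

\section{Maps between stages}
\label{sec:maps}

In this final section we show that all potential stages arise from the pullback
construction, and we use this to describe the maps between them. Completeness is
not needed here.

\begin{lemma}
\label{lem:classical}
An $n$-truncated $A$-algebra $X$ is an $n$-stage if and only if
$\tau \colon (\pi_{i-1} X)[-1] \to \pi_i X$ is an isomorphism for
$1 \leq i \leq n$.
\end{lemma}

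\begin{proof}
By the long exact sequence of \eqref{eq:tau}, the condition holds if and only if
$\pi_i(X/\tau) = 0$ for $1 \leq i \leq n+1$. In that case the only nonzero
homotopy object of $X/\tau$ in positive degrees is
$\pi_{n+2}(X/\tau) \simeq (\pi_n X)[-1] \simeq (\pi_0 X)[-n-1]$, and these
isomorphisms are $\pi_0 X$-linear.
\end{proof}

Our stages are therefore the classical potential stages, which are also those of
\cite[Remark 4.6]{PV}. The lemma shows that truncations of stages and of
periodic algebras are stages. It also shows that a map of $n$-stages is an
equivalence as soon as it is an isomorphism on $\pi_0$.

\begin{prop}
\label{prop:all}
Let $Y$ be an $n$-stage, where $n \geq 1$, and let $X := Y_{\leq n-1}$. Then
$Y \simeq X_s$ over $X$ for some section $s$ of $p_X$. Consequently, an
$(n-1)$-stage $X$ is the truncation of an $n$-stage if and only if
$\theta(X) = 0$.
\end{prop}

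\begin{proof}
Put $S := \pi_0 Y$. The algebra $X/\tau$ is $(n+1)$-truncated and
$(Y/\tau)_{\leq n+1} \simeq S$. Hence $Y/\tau \to X/\tau$ factors through a map
$s \colon S \to X/\tau$, which is the identity on $\pi_0$. The resulting map
$Y \to X_s$ is a map of $n$-stages and an isomorphism on $\pi_0$, so it is an
equivalence. The last claim follows from this and Proposition~\ref{prop:step}.
\end{proof}

\begin{thm}
\label{thm:maps}
Let $Y'$ and $Y$ be $n$-stages, where $n \geq 1$, with $\pi_0 Y' = T$ and
$\pi_0 Y = S$. Let $\phi \colon Y'_{\leq n-1} \to Y_{\leq n-1}$ be a map of
$A$-algebras. The space $F_\phi$ of lifts of $\phi$ to a map $Y' \to Y$ is
equivalent to the space of nullhomotopies of a map of $T$-modules
\[
\theta_\phi \colon \LL_{T/A_0} \to \Sigma^{n+1} S[-n].
\]
In particular, $F_\phi$ is nonempty if and only if $\theta_\phi$ is zero in
$\Ext^{n+1,n}_T(\LL_{T/A_0}, S)$, and then
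$\pi_j F_\phi \simeq \Ext^{n-j,n}_T(\LL_{T/A_0}, S)$.
\end{thm}

\begin{proof}
Write $Y \simeq X_s$ as in Proposition~\ref{prop:all}. For any
$(n+1)$-truncated $A_0$-algebra $B$ we have
$\map_A(Y', B) \simeq \map_{A_0}(Y'/\tau, B) \simeq \map_{A_0}(T, B)$. Mapping
$Y'$ into the square which defines $X_s$ thus gives a pullback
\[
\xymatrix{
\map_A(Y', Y) \ar[r] \ar[d] & \map_A(Y'_{\leq n-1}, X) \ar[d] \\
\map_{A_0}(T, S) \ar[r]^-{s_*} & \map_{A_0}(T, X/\tau).
}
\]
Let $\psi \colon T \to X/\tau$ be the image of $\phi$, and let
$g := \pi_0 \phi$. The space $\map_{A_0}(T, S)$ is discrete, and $(p_X)_*$ is a
retraction of $s_*$ which takes $\psi$ to $g$. Hence $F_\phi$ is the space of
paths from $sg$ to $\psi$ in the space of lifts of $g$ along $p_X$.

By Lemma~\ref{lem:split}, $X/\tau \simeq S \oplus \Sigma^{n+1} S[-n]$, with $s$
the zero section. By \eqref{eq:cotangent}, the space of lifts of $g$ is
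therefore $\map_{\Mod_T}(\LL_{T/A_0}, \Sigma^{n+1} S[-n])$, and $sg$ corresponds
to zero. Take $\theta_\phi$ to be the point which corresponds to $\psi$.
\end{proof}

\begin{rem}
\label{rem:variants}
Theorems~\ref{thm:main} and~\ref{thm:maps} also hold for $\EE_k$-algebras over
$A$, where $1 \leq k < \infty$. One uses the $\EE_k$-cotangent complex and reads
``module'' as ``$\EE_k$-module''. Lemma~\ref{lem:pullback} and the arguments of
\S\ref{sec:realization} and \S\ref{sec:maps} are unchanged, since they use only
limits, truncations and the adjunction with unit $\eta$.

In place of Lemmas~\ref{lem:split} and~\ref{lem:section}, one quotes
\cite[7.4.1.28]{HA}: in a stable presentably symmetric monoidal
$\infty$-category with a compatible $t$-structure, each map in the Postnikov
tower of a connective $\EE_k$-algebra is a square-zero extension. Applied in
$A_0$-modules, this gives the pullback \eqref{eq:sqzero} with
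$D = S \oplus \Sigma^{m+1} M$. A section of $p$ is then a nullhomotopy of $d$,
so it identifies $B$ with $S \oplus \Sigma^m M$ and itself with the zero
section. This is the form in which Lemma~\ref{lem:split} enters the proof of
Theorem~\ref{thm:maps}.

The $\Ext$-groups are now taken in $\EE_k$-modules in $\Mod_{A_0}(\ccat)$. If
periodic modules generate $\Mod_A(\ccat)$, the latter is the connective derived
$\infty$-category of its heart, by Proposition~\ref{prop:derived}. This recovers
\cite[Theorem 5.4, Corollary 5.5, Proposition 5.7]{PV} for every $k$.
\end{rem}

\end{document}
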